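\documentclass[10pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Stochastic Volterra equations: failure and recovery of the hidden Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

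\begin{abstract}
\noindent Rough volatility is widely believed to be intrinsically infinite-dimensional. We study whether the solution of a stochastic Volterra equation can have the law of a function of a finite-dimensional Markov process. The Markov process may be driven by any noise, and its predictions need only be H\"older continuous in the state. For uniformly elliptic equations, we show that such a realisation with light tails exists if and only if the kernel is an exponential polynomial. For rough kernels and locally nondegenerate measurable coefficients, no realisation has moments of all orders. In particular, the rough Heston variance is not a Borel function of a Brownian motion of any finite dimension. Some moment condition is indispensable: for every $p<\infty$, fractional Brownian motion is exactly the first coordinate of a finite-dimensional Markov process with Lipschitz predictions and finite $p$-th moment, while for $H\neq1/2$ no such process has all moments.
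\end{abstract}
{\small \textbf{Keywords:} stochastic Volterra equation; hidden Markov process; stochastic realisation; rough volatility; fractional Brownian motion.}

\section{Introduction}

Stochastic Volterra equations (SVEs) are the basic equations of rough volatility modelling \cite{GJR,ER}. Their memory is usually handled in one of two ways. One either passes to an infinite-dimensional Markovian lift \cite{CC,CT,Ham}, or accepts an error and keeps finitely many factors \cite{AE,BB,CKP}; for lower bounds on related approximation problems see \cite{Song}. Both approaches rest on the belief that no exact finite-dimensional Markov description exists.

The first rigorous results beyond the Gaussian case are due to Friesen, Gerhold and Wiedermann. In \cite{FGWa} they rule out the time-homogeneous Markov property, by moment formulas for affine equations and by a small-time central limit theorem for kernels of fractional type. In \cite{FGWb} they rule out the time-inhomogeneous Markov property for a large class of kernels, and show that the covariance operator of the Hilbert space-valued lift has infinite rank. These theorems concern the solution itself and its linear lifts. They do not exclude that the solution is a nonlinear function of some other finite-dimensional Markov process, possibly driven by other noises. This is the stochastic realisation problem. Its linear Gaussian version is classical \cite{Doob,LP}, and smooth realisations driven by the given noise are studied in interest rate theory \cite{BS}. We are not aware of an earlier answer for general realisations, even for fractional Brownian motion.

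A concrete instance is the rough Cox-Ingersoll-Ross process
\begin{equation}\label{eq:CIR}
X_t=x_0+\int_0^t\frac{(t-s)^{H-1/2}}{\Gamma(H+1/2)}\Big((b_0-b_1X_s)\dd s+\sigma_0\sqrt{X_s}\dd B_s\Big),
\end{equation}
where $H\in(0,1/2)$, $x_0,\sigma_0>0$ and $b_0,b_1\ge0$, see \cite{ALP}. Can it have the law of $\varphi_t(W_t)$ for a Brownian motion $W$ of high dimension? Path regularity gives no obstruction, since rough functions of $W$ have rough paths.

We fix $T>0$ and consider continuous weak solutions of
\begin{equation}\label{eq:SVE}
X_t=g(t)+\int_0^tK(t-s)\,b(X_s)\dd s+\int_0^tK(t-s)\,\sigma(X_s)\dd B_s,\qquad t\in[0,T].
\end{equation}
Here $X$ takes values in $\R^d$, the kernel $K$ is scalar, $g$ is deterministic, and $B$ is a Brownian motion of any finite dimension.

A \emph{Markov realisation} of a continuous process $X$ consists of a Markov process $(Y_t)_{t\in[0,T]}$ in some $\R^N$ and Borel maps $\varphi_t$ such that $(\varphi_t(Y_t))_{t\in[0,T]}$ has the finite-dimensional distributions of $X$. The process $Y$ lives on its own probability space and may be time-inhomogeneous. We write $X$ also for the continuous modification of $\varphi_t(Y_t)$. More generally, a \emph{state at time $t$} is a random vector $Y\in\R^N$, defined jointly with a copy of $X$, given which $X|_{[0,t]}$ and $X|_{[t,T]}$ are conditionally independent. In a Markov realisation, $Y_t$ is a state at time $t$.

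Some regularity must be imposed, because every continuous process has the law of $\varphi_t(U)$ for a single uniform variable $U$. Let $\Pi(y,\cdot)$ be a conditional law of $X|_{[t,T]}$ given $Y=y$. We call the state \emph{regular} if there are $c\ge1$ and a Borel set $\mathcal Y$ with $\P[Y\in\mathcal Y]=1$ such that
\begin{equation}\label{eq:regular}
|\Pi(y,F)-\Pi(y',F)|\le c\,h^{-c}\,(1+|y|+|y'|)^c\,|y-y'|^{1/c},\qquad y,y'\in\mathcal Y,\ h\in(0,1],
\end{equation}
for every $1$-Lipschitz functional $F$ with values in $[0,1]$ that depends only on the path on $[t+h,T]$. We call the state \emph{Lipschitz} if the right-hand side can be replaced by $c|y-y'|$. It has \emph{light tails} if $\E[\exp(|Y|^\theta)]<\infty$ for some $\theta>0$, and it is \emph{sub-Gaussian} if $\E[\exp(\varepsilon|Y|^2)]<\infty$ for some $\varepsilon>0$. A realisation has one of these properties if each $Y_t$ has it. Condition \eqref{eq:regular} covers H\"older functions of arbitrarily degenerate Lipschitz diffusions, as well as arbitrary Borel functions of uniformly elliptic or hypoelliptic diffusions (Examples \ref{ex:lip} and \ref{ex:tv}).

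Our first result, Theorem \ref{thm:char}, treats square-integrable kernels and uniformly elliptic noise. A regular realisation with light tails exists if and only if $K$ is an exponential polynomial. Among Lipschitz sub-Gaussian realisations, the linear lift has the smallest dimension. For the proof, we regard the past as the input and the future as the output of a noisy channel, and adapt Shannon's sphere-packing argument \cite{Sha}. Changes of measure on the past produce many distinguishable futures, and all of them have to pass through the state.

Our second result, Theorem \ref{thm:rough}, treats kernels of fractional type. Here the coefficients need only be measurable with linear growth, and the noise need only be nondegenerate in one coordinate on one open set visited by $X$. We show that every regular state has an infinite moment. This answers the question about \eqref{eq:CIR} in the negative. The proof uses many small time scales simultaneously, each of which transmits a further symbol.

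It is natural to suspect that the moment condition is an artefact. Our third result, Theorem \ref{thm:fbm}, shows that it is not. For each $p<\infty$, fractional Brownian motion is the first coordinate of a c\`adl\`ag Markov process in some $\R^N$ whose states are Lipschitz and have finite $p$-th moment. The belief in intrinsic infinite-dimensionality is therefore false in its unqualified form. The construction starts from a decomposition into pulses of finite range, in the spirit of \cite{CM,BGM}. We replace each pulse by a finite word and pass the rounding error to the next scale, so that no error remains in the limit. The words are chosen to make the transferred errors conditionally independent. This step is an infinite-dimensional instance of exact common information \cite{Wyn,KLE,LE}.

\subsubsection*{Notation}
Path spaces carry the supremum norm, kernels are extended by zero to $(-\infty,0]$, and $*$ denotes convolution. We put $\Sigma=\sigma\sigma^\top$. The constant $C$ may change from line to line. A \emph{tilt of the past} at time $t$ is a probability measure $\Q=D\cdot\P$ whose density is a Borel function of $X|_{[0,t]}$, and $\Ent(\Q)=\E[D\log D]$. An \emph{exponential polynomial} is a solution of a homogeneous linear differential equation with constant coefficients. Its \emph{order} is the least order of such an equation.

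\subsubsection*{Structure of the work}
Section \ref{sec:packing} contains the packing bound and the characterisation for general kernels. Kernels of fractional type are the subject of Section \ref{sec:rough}. In Section \ref{sec:fbm} we construct the realisations of fractional Brownian motion and discuss what remains open.

\section{Packing approach}\label{sec:packing}

\subsection{A packing bound for finite-dimensional states}

All our non-existence results come from the next lemma. The conditions on $S$ and $\Q_a$ involve only the law of $X$, so they may be checked on the space that carries the weak solution.

\begin{lemma}\label{lem:packing}
Let $Y\in\R^N$ be a regular state at time $t$ of a continuous process $X$. Let $m,n\in\N$, $h,\kappa\in(0,1]$, $\Lambda,\varrho,R\ge1$ and $V\ge0$. Suppose that $S:C([t+h,T];\R^d)\to\R^n$ is $\Lambda$-Lipschitz, and that for each $a\in\{1,\dots,m\}^n$ there is a tilt of the past $\Q_a$ with
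\[
\Ent(\Q_a)\le V,\qquad \Q_a\big[|S(X)-a|\le\varrho\sqrt n\big]\ge3\kappa .
\]
If $\P[|Y|>R]\le\e^{-(V+1)/\kappa}$, then
\begin{equation}\label{eq:packing}
m^n\le(11\varrho)^n\Big(\frac{2\Lambda R}{h\kappa}\Big)^{c'},
\end{equation}
where $c'$ depends only on $N$ and $c$. If $Y$ is Lipschitz, then $m^n\le\kappa^{-1}(11\varrho)^n(3c\Lambda R/\kappa)^N$.
\end{lemma}

\begin{proof}
The functional $F_a=\min\{1,(2-|S-a|/(\varrho\sqrt n))_+\}$ is $\Lambda$-Lipschitz. A ball of radius $2\varrho\sqrt n$ in $\R^n$ contains at most $(11\varrho)^n$ integer points. Indeed, the unit cubes around them lie in a ball of radius $\frac52\varrho\sqrt n$, whose volume is at most $(\frac52\varrho\sqrt{2\pi\e})^n$. Hence the functions $f_a(y)=\Pi(y,F_a)$ satisfy
\begin{equation}\label{eq:overlap}
\sum_af_a(y)\le(11\varrho)^n .
\end{equation}
The density of $\Q_a$ depends only on the past. Conditional independence thus gives $\E_{\Q_a}[f_a(Y)]=\E_{\Q_a}[F_a(X)]\ge3\kappa$. The entropy inequality $\Q[A]\log(1/\P[A])\le\Ent(\Q)+\log2$ gives $\Q_a[|Y|>R]\le\kappa$. So there is $y_a\in\mathcal Y$ with $|y_a|\le R$ and $f_a(y_a)\ge2\kappa$.

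Define $\eta\le1$ by $\Lambda ch^{-c}(3R)^c\eta^{1/c}=\kappa$, or by $\Lambda c\eta=\kappa$ in the Lipschitz case. The set $\{y\in\mathcal Y:|y|\le R\}$ contains an $\eta$-net of at most $(3R/\eta)^N$ points. By \eqref{eq:regular}, applied to $F_a/\Lambda$, each $f_a$ is at least $\kappa$ at some point of the net. Summing \eqref{eq:overlap} over the net yields $\kappa m^n\le(11\varrho)^n(3R/\eta)^N$, which proves both assertions.
\end{proof}

We record two classes of realisations to which the lemma applies.

\begin{example}[H\"older functions of Lipschitz diffusions]\label{ex:lip}
Let $Y$ solve an It\^o equation, started at a point, whose coefficients are Lipschitz and of linear growth, uniformly in time. Suppose that $|\varphi_t(y)-\varphi_t(y')|\le c(1+|y|+|y'|)^c|y-y'|^{1/c}$. The standard $L^p$ estimates for two solutions driven by the same noise give \eqref{eq:regular} with a larger constant. All moments of $Y_t$ are finite, and $Y_t$ is sub-Gaussian if the diffusion coefficient is bounded.
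\end{example}

\begin{example}[Borel functions of nondegenerate diffusions]\label{ex:tv}
Suppose that the total variation distance between the transition probabilities $P_{t,t+h}(y,\cdot)$ and $P_{t,t+h}(y',\cdot)$ is bounded by the right-hand side of \eqref{eq:regular}. Then the realisation is regular for all Borel maps $\varphi_t$, because $F(X)$ is a function of $(Y_u)_{u\ge t+h}$. This covers Brownian motion, strong Markov diffusions with bounded measurable uniformly elliptic coefficients \cite{KS}, and diffusions with $C_b^\infty$ coefficients under a uniform H\"ormander condition \cite{KuS}. When started at a point, these processes are sub-Gaussian.
\end{example}

\subsection{Characterisation of the hidden Markov property for general kernels}

The following conditions are in force until the end of Section \ref{sec:rough}.

\begin{assumption}\label{ass:basic}
The curve $g$ is continuous, and $b,\sigma$ are Borel with linear growth. The kernel $K\in L^2(0,T)$ does not vanish almost everywhere on any interval $(0,\delta)$. The process $X$ is a continuous weak solution of \eqref{eq:SVE}.
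\end{assumption}

Uniqueness is not required. Write $M_t=\int_0^t\sigma(X_s)\dd B_s$ and $Z_t=\int_0^tb(X_s)\dd s+M_t$. We need the usual moment bound in the following form. Suppose that, under some probability measure, $X$ solves \eqref{eq:SVE} with $b(X_s)$ replaced by a process bounded in norm by $C(1+|X_s|+u(s))$, where $u\ge0$ is deterministic and bounded. Stopping, the Burkholder-Davis-Gundy inequality and the Volterra-Gronwall inequality, as in \cite[Lemma 3.1]{ALP}, then give
\begin{equation}\label{eq:moment}
\sup_{s\le T}\E[|X_s|^p]\le C_p\big(1+\||K|*u\|_\infty^p\big),\qquad p\ge2,
\end{equation}
with $C_p$ independent of $u$.

\begin{lemma}\label{lem:tilt}
Let $\vartheta_s$ be a locally bounded Borel function of $(s,X_s)$ with values in $\R^d$, and suppose that
\[
D=\exp\Big(\int_0^t\vartheta_s^\top\dd M_s-\frac12\int_0^t\vartheta_s^\top\Sigma(X_s)\vartheta_s\dd s\Big)
\]
has mean one. Then $D\cdot\P$ is a tilt of the past at time $t$.
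\end{lemma}

\begin{proof}
By the stochastic Fubini theorem, $(K*Z)(s)=\int_0^s(X_v-g(v))\dd v$. Titchmarsh's theorem \cite{Tit} states that the infima of supports add under convolution. Hence the continuous map $z\mapsto K*z$ is injective on $C([0,s];\R^d)$ for each $s$, and by the Lusin-Souslin theorem its inverse is Borel. It follows that $Z$, $M$ and the stochastic integral of $\vartheta$ are adapted to the completed filtration of $X$.
\end{proof}

We can now identify the kernels for which finitely many factors suffice.

\begin{theorem}\label{thm:char}
Let Assumption \ref{ass:basic} hold. Suppose that $b$ and $\sigma$ are Lipschitz, and that $\Sigma$ and $\Sigma^{-1}$ are bounded. Then these three statements are equivalent:
\begin{enumerate}
\item[(a)] $X$ has a regular Markov realisation with light tails.
\item[(b)] At some time $t\in(0,T)$, $X$ has a regular state with light tails.
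\item[(c)] $K$ agrees almost everywhere on $(0,T)$ with an exponential polynomial.
\end{enumerate}
If $K$ has order $n$, then the least dimension of a Lipschitz sub-Gaussian realisation is $nd$. The implication from (b) to (c) holds without any continuity of $\sigma$.
\end{theorem}

\begin{proof}
$(c)\Longrightarrow(a)$: Write $K(s)=v^\top\e^{sA}w$ with $A\in\R^{n\times n}$ and $v,w\in\R^n$. The $\R^{n\times d}$-valued process $Y_t=\int_0^t\e^{(t-s)A}w\dd Z_s^\top$ satisfies $X_t=g(t)+Y_t^\top v$ and $\mathrm{d}Y_t=AY_t\dd t+w\dd Z_t^\top$. This is an It\^o equation with Lipschitz coefficients and bounded diffusion coefficient. Thus $Y$ is a Lipschitz sub-Gaussian realisation of dimension $nd$. Clearly (a) implies (b).

$(b)\Longrightarrow(c)$: For $\psi\in C_c^\infty((t,T))$, define the smooth function $k_\psi(s)=\int\psi(v)K(v-s)\dd v$ on $[0,T]$. Let $\mathcal V$ be the vector space of the restrictions $k_\psi|_{[0,t]}$. We first show that $\mathcal V$ has finite dimension.

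Choose $\psi_1,\dots,\psi_n$ such that the functions $k_i=k_{\psi_i}$ are orthonormal in $L^2(0,t)$. For $a=(a_1,\dots,a_n)$ with $a_i\in\{1,\dots,m\}^d$, set
\[
u_a=\sum_{i=1}^nk_ia_i,\qquad\vartheta_s=\Sigma(X_s)^{-1}\big(u_a(s)-b(X_s)\big),\quad s\le t.
\]
Constants below do not depend on $m$ and $a$. Stop the density $D$ of Lemma \ref{lem:tilt} when $|X|$ exceeds a given level. By Girsanov's theorem and \eqref{eq:moment}, the stopped densities have entropy at most $Cm^2$, uniformly in the level. They are therefore uniformly integrable. Hence $\Q_a=D\cdot\P$ is a tilt of the past with $\Ent(\Q_a)\le Cm^2$. Under $\Q_a$, the drift of $Z$ is $u_a$ on $[0,t]$ and $b(X)$ on $(t,T]$, and its martingale part is $\int\sigma(X)\dd B^a$ for a Brownian motion $B^a$.

Let $h=1/m$, with $m$ so large that all $\psi_i$ vanish before $t+h$. The functionals
\[
S_i(x)=\int\psi_i(v)\big(x_v-g(v)\big)\dd v-\int_{t+h}^Tk_i(s)\,b(x_s)\dd s
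\]
are $C$-Lipschitz. Since $\int\psi_i(v)(X_v-g(v))\dd v=\int_0^Tk_i\dd Z$, we obtain
\[
S_i(X)-a_i=\int_t^{t+h}k_i(s)\,b(X_s)\dd s+\int_0^Tk_i(s)\,\sigma(X_s)\dd B_s^a .
\]
By \eqref{eq:moment}, $\E_{\Q_a}[|S(X)-a|^2]\le C(h^2m^2+1)\le C$. Thus Lemma \ref{lem:packing} applies with $nd$ in place of $n$, with $\kappa=1/4$, $\varrho=C$ and, by the tail condition, $R=Cm^{2/\theta}$. It gives $m^{nd}\le Cm^{c'(1+2/\theta)}$ for all large $m$. Consequently $d\dim\mathcal V\le c'(1+2/\theta)$. For a Lipschitz sub-Gaussian state we may take $R=Cm$, and the second bound of the lemma gives $d\dim\mathcal V\le N$.

As $k_\psi'=k_{\psi'}$, the space $\mathcal V$ is invariant under differentiation. By the Cayley-Hamilton theorem, there is a monic polynomial $P$ of degree $\dim\mathcal V$ such that $k_{P(\partial)\psi}=0$ on $[0,t]$ for all $\psi$. This says that $P(-\partial)K=0$ in the sense of distributions on $(t-s,T-s)$, for every $s\in[0,t]$. These intervals cover $(0,T)$. So $K$ is an exponential polynomial of order at most $\dim\mathcal V$, which also proves the lower bound on the dimension.
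\end{proof}

\begin{example}[regular kernels]
The shifted power kernel $K(t)=(t+\varepsilon)^{-\alpha}$ with $\alpha,\varepsilon>0$ is not an exponential polynomial. For coefficients as in Theorem \ref{thm:char}, the solution therefore does not have the law of a Borel function of any diffusion listed in Example \ref{ex:tv}, started at a point. Yet for constant $g$ it is a semimartingale, and its small-time limit is a Brownian motion.
\end{example}

\section{Non-existence of realisations via small time scales}\label{sec:rough}

The proof of Theorem \ref{thm:char} sends a fixed number of large signals, and so it needs ellipticity on the whole space. We now send many small signals, one on each time scale. This also weakens the tail condition.

\begin{proposition}\label{prop:scales}
Let $X$ be a continuous process and $t\in(0,T)$. Suppose that there are $C_0\ge1$ and $\kappa\in(0,1]$ with the following property. For every $m\in\N$ and all sufficiently large $J$, there are a $C_0^J$-Lipschitz map $S:C([t+C_0^{-J},T];\R^d)\to\R^J$ and tilts of the past $\Q_a$, $a\in\{1,\dots,m\}^J$, such that
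\[
\Ent(\Q_a)\le C_0m^2J,\qquad\Q_a\big[|S(X)-a|\le C_0\sqrt J\big]\ge3\kappa .
\]
Then every regular state $Y$ at time $t$ satisfies $\E[|Y|^p]=\infty$ for some $p<\infty$.
\end{proposition}

\begin{proof}
Choose $m>11C_0(\e C_0^2)^{c'}$ and then $p>C_0m^2/\kappa$. If $\E[|Y|^p]<\infty$, Markov's inequality shows that $R=\e^J$ is admissible in Lemma \ref{lem:packing} for large $J$. Then \eqref{eq:packing} reads $m^J\le(11C_0)^J(2\e^JC_0^{2J}/\kappa)^{c'}$. Letting $J\to\infty$ contradicts the choice of $m$.
\end{proof}

\begin{assumption}\label{ass:kernel}
There are $H>0$ with $H-\frac12\notin\{0,1,2,\dots\}$ and an integer $q>H$ such that $K\in C^q((0,T])$. Near zero, $K$ is positive and regularly varying with index $H-\frac12$, and $|K^{(q)}(s)|\le Cs^{-q}K(s)$.
\end{assumption}

\begin{theorem}\label{thm:rough}
Let Assumptions \ref{ass:basic} and \ref{ass:kernel} hold, and let $t\in(0,T)$. Suppose that some diagonal entry of $\Sigma$ is bounded away from zero on an open set $U$ with $\P[X_t\in U]>0$. Then no regular state of $X$ at time $t$ has moments of all orders. In particular, $X$ has no regular Markov realisation with moments of all orders.
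\end{theorem}

For continuous $\sigma$, the nondegeneracy condition just means that $\P[\sigma(X_t)\neq0]>0$.

\begin{proof}
We verify the hypothesis of Proposition \ref{prop:scales}. We may assume that the entry is $\Sigma_{11}$, that $U$ is a ball with centre $x_*$ and radius $2\rho$, and that $p_0:=\frac12\P[|X_t-x_*|<\rho]>0$. Fix $m$ and put
\[
r_j=\delta\,\Theta^{-j},\qquad f_j=r_j^{-1/2}\1_{[t-2r_j,\,t-r_j]},\qquad j=1,\dots,J.
\]
We shall choose $\Theta\ge2$ independently of $m$, and then $\delta$ small depending on $m$. The $f_j$ are orthonormal and supported in $[t-\delta,t]$. Constants $C$ do not depend on $m$, $J$, $\delta$ or $a$, and a superscript $1$ denotes the first coordinate or row.

\textit{Step 1: the statistics.} Let $\Delta_rf(s)=f(s+r)-f(s)$, and define
\[
\Phi_j(x)=\frac{\Delta_{r_j}^q(x^1-g^1)(t+r_j)}{\sqrt{r_j}\,K(r_j)},\qquad k_j(s)=\frac{\Delta_{r_j}^qK(t+r_j-s)}{\sqrt{r_j}\,K(r_j)} .
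\]
Then $\Phi_j(X)=\int_0^Tk_j\dd Z^1$. Let $\gamma=\frac12\min\{q-H,1\}$. Potter's bounds \cite[Theorem 1.5.6]{BGT} and the continuity of $K^{(q)}$ on $(0,T]$ give $|K^{(q)}(y)|\le Cr^{-q}K(r)(y/r)^{-1/2-\gamma}$ for small $r$ and $r\le y\le T$. Therefore
\[
|k_j(t-y)|\le Cr_j^{-1/2}(1+y/r_j)^{-1/2-\gamma},\qquad0\le y\le t .
\]
For arguments larger than $t$ we use $\int_0^{(q+1)r}K^2\le CrK(r)^2$, which follows from Karamata's theorem. Altogether,
\begin{equation}\label{eq:kbounds}
\|k_j\|_{L^2(0,T)}\le C,\qquad|k_j|\le C\,\Theta^{-\gamma|i-j|}f_i\quad\text{on the support of }f_i,
\end{equation}
with $C$ independent of $\Theta$.

Consider the matrix $A_{ji}=\int k_jf_i$. By \eqref{eq:kbounds}, $|A_{ji}|\le C\Theta^{-\gamma|i-j|}$. The uniform convergence theorem for regularly varying functions shows that, as $\delta\to0$ and uniformly in $j$,
\[
A_{jj}\longrightarrow\mu:=\int_2^3\big(\Delta_1^q\,(\cdot)^{H-1/2}\big)(y)\dd y .
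\]
Here $\mu\neq0$, because the $q$-th derivative of $y^{H-1/2}$ has no zero on $(0,\infty)$. Fix $\Theta$ so large that the off-diagonal part of $A$ has operator norm at most $|\mu|/4$. For small $\delta$ we then have $\|A^{-1}\|\le2/|\mu|$.

The map $S=A^{-1}\Phi$ depends only on the path on $[t+r_J,T]$, and its Lipschitz constant is at most $C\sqrt J\,r_J^{-H-1}$. For large $J$ it thus has the form required in Proposition \ref{prop:scales}, with any $C_0\ge\Theta^{H+2}$.

\textit{Step 2: the tilts.} For $a\in\{1,\dots,m\}^J$, let
\[
u_a=\sum_{j=1}^Ja_jf_j,\qquad\vartheta_s=\frac{u_a(s)\1_U(X_s)}{\Sigma_{11}(X_s)}\,(1,0,\dots,0)^\top ,
\]
with $\vartheta_s=0$ if $X_s\notin U$. This process is bounded. Lemma \ref{lem:tilt} therefore provides a tilt $\Q_a$, and $\Ent(\Q_a)\le Cm^2J$. Under $\Q_a$, the process $Z$ gains a drift that is bounded in norm by $Cu_a$ and has first coordinate $u_a\1_U(X)$. Since $K\in L^p(0,T)$ for some $p>2$, H\"older's inequality gives
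\[
\||K|*u_a\|_\infty\le Cm\sum_jr_j^{1/2-1/p}\le Cm\,\delta^{1/2-1/p}.
\]
For small $\delta$ this is at most one, and \eqref{eq:moment} yields $\sup_s\E_{\Q_a}[|X_s|^2]\le C$.

Next we show that the indicator rarely switches the signal off. For $s\in[t-\delta,t]$, write $X_s=X_s'+X_s''$ with $X_s''=\int_{t-\delta}^sK(s-v)\dd Z_v$. Under both $\P$ and $\Q_a$, the second moment of $X_s''$ is at most
\[
\varepsilon(\delta):=C\|K\|_{L^2(0,\delta)}^2+Cm^2\delta^{1-2/p}.
\]
The two measures agree up to time $t-\delta$, so $X_s'-X_{t-\delta}$ has the same law under both. Hence
\[
\E_{\Q_a}\big[|X_s-X_{t-\delta}|^2\big]\le6\varepsilon(\delta)+4\,\E\big[|X_s-X_{t-\delta}|^2\big].
\]
By path continuity and \eqref{eq:moment}, the right-hand side tends to zero with $\delta$, uniformly in $s$. It does not depend on $J$ or $a$. Let $\Omega_0=\{|X_{t-\delta}-x_*|<\rho\}$. For small $\delta$ we obtain $\Q_a[\Omega_0]=\P[\Omega_0]\ge p_0$, and $\Q_a[\Omega_0,\,X_s\notin U]\le m^{-2}$ for all $s\in[t-\delta,t]$. Thus $v_a:=u_a\1_{\{X\notin U\}}$ satisfies
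\begin{equation}\label{eq:lost}
\E_{\Q_a}\big[\1_{\Omega_0}\|v_a\|_{L^2}^2\big]\le m^{-2}|a|^2\le J.
\end{equation}

\textit{Step 3: conclusion.} With a $\Q_a$-Brownian motion $B^a$, we have
\[
\Phi_j(X)-(Aa)_j=\int_0^Tk_j\,b^1(X)\dd s+\int_0^Tk_j\,\sigma^1(X)\dd B^a-\int_0^tk_jv_a\dd s .
\]
The first two terms have second moments bounded by $C$. By \eqref{eq:kbounds}, the third is bounded by $C\sum_i\Theta^{-\gamma|i-j|}\int f_iv_a$. Young's and Bessel's inequalities show that its squares sum over $j$ to at most $C\|v_a\|_{L^2}^2$. Together with \eqref{eq:lost}, this gives $\E_{\Q_a}[\1_{\Omega_0}|S(X)-a|^2]\le CJ$. By Chebyshev's inequality, the hypothesis of Proposition \ref{prop:scales} holds with $\kappa=p_0/6$ and a constant $C_0$ independent of $m$.
\end{proof}

\begin{example}[rough Cox-Ingersoll-Ross process]
The solution of \eqref{eq:CIR} is continuous with $X_0>0$, so $\P[X_t>0]>0$ for small $t$. By Theorem \ref{thm:rough}, it does not have the law of any process $\varphi_t(Y_t)$ from Example \ref{ex:lip}. Nor does it have the law of a Borel function of any diffusion listed in Example \ref{ex:tv}, started at a point.
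\end{example}

\begin{example}[fractional kernels]
For $H-\frac12\notin\{0,1,\dots\}$, Assumption \ref{ass:kernel} holds for the kernels $t^{H-1/2}$, $t^{H-1/2}\e^{-\lambda t}$ and $t^{H-1/2}\log(1+1/t)$ discussed in \cite{FGWa}. For the remaining values of $H$, the first kernel is a polynomial, and the linear lift from Theorem \ref{thm:char} is available. Thus, for $K(t)=t^{H-1/2}$ and Lipschitz coefficients with $\sigma(X)\not\equiv0$, a regular realisation with all moments exists if and only if $H-\frac12\in\{0,1,2,\dots\}$.
\end{example}

\section{Fractional Brownian case}\label{sec:fbm}

In this section $T=1$, and $X$ is a fractional Brownian motion with Hurst index $H\in(0,1)$. By the Mandelbrot-Van Ness formula, it solves \eqref{eq:SVE} with the fractional kernel, $b=0$, constant $\sigma$ and a random initial curve. For this process, the moments of the state decide whether a realisation exists.

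\begin{theorem}\label{thm:fbm}
\begin{enumerate}
\item[(a)] If $H\neq1/2$, then no regular state of $X$ at a time $t\in(0,1)$ has moments of all orders.
\item[(b)] For every $p\in[1,\infty)$ there are $N\le C_Hp$ and a c\`adl\`ag Markov process $Y$ in $\R^N$ whose first coordinate has the law of $X$, such that $\E[\sup_{t\le1}|Y_t|^p]<\infty$ and each $Y_t$ is a Lipschitz state, with a constant independent of $t$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (a)]
Let $r_j=\min\{t,1-t\}\,\Theta^{-j}$ with $\Theta\ge4$, and let $\Phi_j^\pm=r_j^{-H}(X_{t\pm2r_j}-X_{t\pm r_j})$. Increments over disjoint intervals have covariance $H(2H-1)\iint|u-v|^{2H-2}\dd u\dd v$. So any two of these variables, with indices $i$ and $j$, have covariance at most $C\Theta^{-(1-H)|i-j|}$ in modulus. Moreover, $\E[\Phi_j^+\Phi_j^-]$ is a nonzero constant. For large $\Theta$, the matrix $A_{ji}=\E[\Phi_j^+\Phi_i^-]$ therefore satisfies $\|A^{-1}\|\le C$, uniformly in $J$.

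Let $\Q_a$ have density proportional to $\exp(\sum_ja_j\Phi_j^-)$. Its entropy is at most $C|a|^2\le Cm^2J$. Under $\Q_a$, the vector $\Phi^+-Aa$ has the original law of $\Phi^+$, whose squared norm has mean $J$. Hence Proposition \ref{prop:scales} applies with $S=A^{-1}\Phi^+$.
\end{proof}

\subsection{A decomposition into smooth pulses}

We need function spaces in which magnification gains regularity. For $\lambda,\ell>0$, let $G_\lambda^\ell$ be the Hilbert space of real functions $x$ on $\R$ that are supported in $[-\ell,\ell]$ and satisfy
\[
\|x\|_\lambda^2=\int|\hat x(\tau)|^2\,\e^{2\lambda\sqrt{|\tau|}}\dd\tau<\infty .
\]
This norm is translation invariant and dominates the suprema of $|x|$ and $|x'|$. It scales as
\begin{equation}\label{eq:dilate}
\|x(\cdot/r)\|_{\lambda\sqrt r}=\sqrt r\,\|x\|_\lambda .
\end{equation}
By a \emph{cutoff} we mean a compactly supported function $\chi$ of Gevrey order $3/2$, so that $|\hat\chi(\tau)|\le C\e^{-|\tau|^{2/3}/C}$. Since the square root is subadditive, multiplication by a cutoff is bounded in each norm $\|\cdot\|_\lambda$.

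Call an operator \emph{rapid} if its singular values decay faster than every power. For $\lambda'<\lambda$, the inclusion $G_\lambda^\ell\subset G_{\lambda'}^\ell$ is rapid. To see this, write it as multiplication by a cutoff $\chi$ that equals one on $[-\ell,\ell]$. It is then represented by the square-integrable kernel $\e^{\lambda'\sqrt{|\tau|}}\hat\chi(\tau-\tau')\e^{-\lambda\sqrt{|\tau'|}}$, so it is Hilbert-Schmidt. Inserting intermediate values of $\lambda$ writes it as a product of arbitrarily many Hilbert-Schmidt operators.

From now on $L=33$ and $r_j=16^{-j}$. We fix a cutoff $\chi$ supported in $[-1,1]$ with $\sum_{l\in\Z}\chi(\cdot-l)=1$. For a \emph{node} $w=(j,k)$ of \emph{level} $j\ge0$, where $k\in\Z$, we write
\[
x^{[w]}(t)=r_j^H\,x(t/r_j-k).
\]

\begin{lemma}\label{lem:pulses}
There are Hilbert spaces with continuous inclusions $G_3^1\subset\cH\subset G_2^L$ and $\cH_0\subset G_{3/2}^L$ that have the following property. Let $\eta$ and the $\xi_w$ be independent centred Gaussian functions with Cameron-Martin spaces $\cH_0$ and $\cH$, respectively. Then
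\begin{equation}\label{eq:V}
V(t)=\eta(t)+\sum_{j\ge1}\sum_{k\in\Z}\xi_{(j,k)}^{[(j,k)]}(t)
\end{equation}
converges in $L^2(\P)$ for each $t$, and $(V(t)-V(0))_{t\in[0,1]}$ has the law of $X$.
\end{lemma}

\begin{proof}
Let $(\phi_n)$ be an orthonormal basis of $G_2^2$. Then $\sum_n|\phi_n(s)-\phi_n(s')|^2\le C\min\{1,|s-s'|^2\}$. With independent white noises $\mathcal W_n$ on $\R\times(0,\infty)$, consider
\[
c_H\sum_n\iint\Big(\phi_n\big(\tfrac{t-u}r\big)-\phi_n\big(\tfrac{-u}r\big)\Big)r^{H-1}\,\mathcal W_n(\mathrm{d}u,\mathrm{d}r).
\]
The increment of this process over $[s,t]$ has variance at most $C\int_0^\infty r^{2H-1}\min\{1,|t-s|^2/r^2\}\dd r<\infty$. By translation and scaling, the variance is a positive multiple of $|t-s|^{2H}$. For a suitable $c_H$, the process is thus a fractional Brownian motion.

The boxes $r_j[k,k+1)\times r_j[1,16)$ with $j\ge1$ partition the region $r<1$. The box with index $w=(j,k)$ contributes $\xi_w^{[w]}(t)-\xi_w^{[w]}(0)$, where the $\xi_w$ are independent and identically distributed. Their Cameron-Martin space $\cH$ is the range, with the quotient norm, of
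\[
L^2\big([0,1]\times[1,16];G_2^2\big)\ni f\longmapsto c_H\iint f_{u,r}\big(\tfrac{\cdot-u}r\big)r^{H-1}\dd u\dd r .
\]
By \eqref{eq:dilate}, this map is bounded into $G_2^L$. A function $x\in G_3^1$ is the image of $f_{u,r}=c_H^{-1}r^{1-H}x(u+r\,\cdot)\1_{\{r\le2\}}$. Since $2\sqrt2<3$, the norm of this $f$ is at most $C\|x\|_3$.

Let $\eta$ be the contribution of the region $r\ge1$, multiplied by $\chi_0=\chi+\chi(\cdot-1)$, which equals one on $[0,1]$. Writing $\e^{\mathrm i\tau t}-1=\int_0^\tau\mathrm it\e^{\mathrm i\tau't}\dd\tau'$, we see that $\|\chi_0(\e^{\mathrm i\tau\cdot}-1)\|_{3/2}\le C|\tau|\e^{\frac32\sqrt{|\tau|}}$. Fourier inversion then gives
\[
\big\|\chi_0\cdot\big(f(\tfrac{\cdot-u}r)-f(\tfrac{-u}r)\big)\big\|_{3/2}\le Cr^{-1}\|f\|_2\,\1_{\{|u|\le4r\}},\qquad f\in G_2^2,\ r\ge1.
\]
As $\int_1^\infty r^{2H-3}\dd r<\infty$, the Cauchy-Schwarz inequality shows that the Cameron-Martin space $\cH_0$ of $\eta$ embeds continuously in $G_{3/2}^L$.
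\end{proof}

Put $\cX=G_1^L$, $P=2L+1$ and $\Gamma=\{-16L,\dots,16L+15\}$. The \emph{children} of $w=(j,k)$ are the nodes $w_l=(j+1,16k+l)$ with $l\in\Gamma$. Every node of positive level has exactly $P$ parents. Define
\[
T_lx=16^H\,\chi\cdot x\big((\cdot+l)/16\big),\qquad x\in\cX,\ l\in\Gamma .
\]
Since the translates of $\chi$ sum to one,
\begin{equation}\label{eq:refine}
x^{[w]}=\sum_{l\in\Gamma}(T_lx)^{[w_l]} .
\end{equation}
By \eqref{eq:dilate}, $T_l$ is bounded from $\cX$ to $G_4^1$. In view of $G_4^1\subset G_3^1\subset\cH$, the operators $T_l:\cX\to\cH$ are rapid. So are the inclusions of $\cH$ and $\cH_0$ in $\cX$.

\subsection{Exact decoupling by a finite word}

The next lemma performs one step of the construction. It is essential that its constant does not depend on the law of $x$. We write $|\omega|$ for the length of a binary word $\omega$.

\begin{lemma}\label{lem:split}
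There are a constant $C$, a prefix-free set of nonempty binary words, and maps $z_l$, $l\in\Gamma$, from this set to $\cX$ with $\|z_l(\omega)\|_\cX\le C|\omega|$, such that the following holds. Let $x$ have an arbitrary law $\nu$ on the unit ball of $\cX$. Let $\zeta_l=T_lx+P^{-1/2}\xi_l$, where the $\xi_l$ are centred Gaussian with Cameron-Martin space $\cH$, independent of each other and of $x$. Then there is a random word $\omega$ from the set such that
\begin{enumerate}
\item[(i)] the $\zeta_l$, $l\in\Gamma$, are conditionally independent given $\omega$;
\item[(ii)] $\|\zeta_l-z_l(\omega)\|_\cX\le1/P$ for all $l$;
\item[(iii)] $\E[2^{|\omega|/8}]\le C$.
\end{enumerate}
The word is a measurable function, depending on $\nu$, of $x$, $(\xi_l)$ and an independent uniform variable.
\end{lemma}

\begin{proof}
Multiply the norm of $\cH$ by $\sqrt P$, so that $\cH$ becomes the Cameron-Martin space of $P^{-1/2}\xi_l$. Let $\iota:\cH\to\cX$ be the inclusion. The operator $\iota^*\iota+\sum_lT_lT_l^*$ on $\cH$ is positive, injective and rapid. Let $(e_k)_{k\ge1}$ be an orthonormal eigenbasis with decreasing eigenvalues $s_k^2$. Then $\|e_k\|_\cX\le s_k$, and
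\[
\zeta_l=\sum_ky_{l,k}e_k,\qquad y_{l,k}=x_{l,k}+g_{l,k},\qquad x_{l,k}=\langle T_lx,e_k\rangle_\cH,\qquad|x_{l,k}|\le s_k .
\]
Here the $g_{l,k}$ are independent standard normal variables, independent of $x$. Put $\delta_k=\varepsilon k^3$, with $\varepsilon>0$ so small that $|\Gamma|\sum_ks_k\delta_k\le\log(3/2)$. In particular, $\sum_ks_k\delta_k\le1/P$.

\textit{Step 1: rounding.} Let $n_{l,k}$ be the integer nearest to $y_{l,k}/\delta_k$. Set $\bar y_{l,k}=\delta_kn_{l,k}$ and $z_l=\sum_k\bar y_{l,k}e_k$. This gives (ii). Since $|n_{l,k}|\le2|y_{l,k}|/\delta_k$,
\[
\sum_{l,k}k|n_{l,k}|\le\frac2\varepsilon\sum_{l,k}k^{-2}(s_k+|g_{l,k}|).
\]
By Jensen's inequality, the right-hand side has all exponential moments. In particular, only finitely many $n_{l,k}$ are nonzero. Let $\omega'$ encode the last index $k$ with a nonzero entry in unary, followed by the signs and the unary moduli of all entries up to that index. This code is prefix-free, and $\sum|n_{l,k}|\le|\omega'|\le C(1+\sum k|n_{l,k}|)$. Hence $\|z_l\|_\cX\le C|\omega'|$ and $\E[2^{|\omega'|/4}]\le C$.

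\textit{Step 2: a positive expansion.} By the Cameron-Martin formula, the array $y$ has the density
\[
F(y)=\int\exp\Big(\sum_{l,k}x_{l,k}y_{l,k}-\frac12\sum_{l,k}x_{l,k}^2\Big)\,\nu(\mathrm dx)
\]
with respect to the standard Gaussian product measure. Fix $\omega'$. This confines $y$ to a product of intervals with centre $\bar y$. On this box,
\[
F(y)=F(\bar y)\int\exp\Big(\sum_{l,k}x_{l,k}(y_{l,k}-\bar y_{l,k})\Big)\,\bar\nu(\mathrm dx)
\]
for a probability measure $\bar\nu$ on the unit ball. Expand the exponential over the finitely supported multi-indices $\alpha=(\alpha_{l,k})$. This gives
\[
\frac{F(y)}{F(\bar y)}=1+\sum_{\alpha\neq0}\beta_\alpha\prod_{l\in\Gamma}h_{\alpha,l},\qquad\beta_\alpha=\prod_{l,k}\frac{(s_k\delta_k)^{\alpha_{l,k}}}{\alpha_{l,k}!},
\]
where $h_{\alpha,l}$ is a function of $(y_{l,k})_{k\ge1}$ alone and $|h_{\alpha,l}|\le1$. The weights $\beta_\alpha$ depend neither on $\nu$ nor on $\omega'$. They satisfy
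\[
\beta:=\sum_{\alpha\neq0}\beta_\alpha\le\frac12,\qquad\sum_\alpha\sqrt{\beta_\alpha}\le\prod_{l,k}\big(1-\sqrt{s_k\delta_k}\big)^{-1}<\infty .
\]
We remove the signs by a device familiar from the separability of weakly perturbed mixed quantum states \cite{Bra}. Let $\epsilon$ range over the vectors in $\{-1,1\}^\Gamma$ with $\prod_l\epsilon_l=1$. The average of $\prod_l(1+\epsilon_lh_l)$ over these vectors is $1+\prod_lh_l$. Therefore
\begin{equation}\label{eq:positive}
\frac{F(y)}{F(\bar y)}=(1-\beta)+\sum_{\alpha\neq0}\sum_\epsilon2^{1-|\Gamma|}\beta_\alpha\prod_{l\in\Gamma}(1+\epsilon_lh_{\alpha,l}).
\end{equation}
Every term on the right is a product over $l$ of nonnegative functions.

\textit{Step 3: selecting a term.} Given $y$, select one term of \eqref{eq:positive} with probability proportional to its value. Conditionally on $\omega'$ and the selected term, the density of $y$ is proportional to that term on the box. It factorises over $l$, so the $\zeta_l$ are conditionally independent.

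Since $F(y)/F(\bar y)\ge1/2$, a term with index $\alpha$ is selected with probability at most $4\beta_\alpha$. Enumerate the nonzero multi-indices as $\alpha_1,\alpha_2,\dots$ by decreasing weight. Then $i\beta_{\alpha_i}\le1$, and so $\sum_i\beta_{\alpha_i}\sqrt i\le\sum_i\sqrt{\beta_{\alpha_i}}<\infty$. Encode the selected term by a prefix-free word $\omega''$ of length at most $2\log_2(i+1)+C$, where $i=0$ stands for the constant term. Then $\E[2^{|\omega''|/4}]\le C$. The concatenation $\omega=\omega'\omega''$ satisfies (i) and (ii), and (iii) follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Construction of the Markov process}

\begin{proof}[Proof of Theorem \ref{thm:fbm}(b)]
Add a root $*$ of level $-1$, which is an ancestor of every node. Attach the windows $I_*=\R$ and $I_{(j,k)}=r_j[k-2L,k+2L)$. The window of a child lies in the window of each of its parents. For $x\in\cX$, the function $x^{[w]}$ vanishes outside $I_w$. Each time belongs to exactly $4L$ windows of each level $j\ge0$.

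\textit{Step 1: the words.} Let $\eta$ be as in Lemma \ref{lem:pulses}. Apply Step 1 of the proof of Lemma \ref{lem:split} to $\eta$, using the rapid inclusion $\cH_0\subset\cX$. This gives a word $\omega_*$ from a prefix-free set and a function $z_*=z_*(\omega_*)$ with
\[
\|\eta-z_*\|_\cX\le1,\qquad\|z_*\|_\cX\le C|\omega_*|,\qquad\E[2^{|\omega_*|/8}]\le C.
\]
Define the residuals of level $0$ by $x_{(0,0)}=\eta-z_*$ and $x_{(0,k)}=0$ for $k\neq0$.

We continue inductively and maintain the following property. The residuals $x_w$ of level $j$ lie in the unit ball of $\cX$. Given all words of levels below $j$, they are independent, and the conditional law of $x_w$ depends only on the words of the finitely many strict ancestors of $w$.

At each node $w$ of level $j$, apply Lemma \ref{lem:split} to $x_w$ and this conditional law, with fresh Gaussian functions $\xi_{w,l}$ and a fresh uniform variable. This defines a word $\omega_w$ and functions $\zeta_{w,l}$. For a node $v$ of level $j+1$, put
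\[
x_v=\sum_{(w,l):\,w_l=v}\big(\zeta_{w,l}-z_l(\omega_w)\big),\qquad\xi_v=P^{-1/2}\sum_{(w,l):\,w_l=v}\xi_{w,l}.
\]
By (ii), $\|x_v\|_\cX\le1$. Given the words of levels below $j$, the tuples $(\omega_w,(\zeta_{w,l})_l)$ are independent for different $w$. By (i), all the $\zeta_{w,l}$ are therefore independent given the words of levels up to $j$. The conditional law of $\zeta_{w,l}$ depends only on the words of $w$ and its ancestors. Each $\zeta_{w,l}$ enters exactly one residual, so the property holds at level $j+1$.

The construction also describes the joint law of the words. They are drawn level by level, conditionally independently within each level, and $\omega_w$ is drawn from a kernel $\pi_w$ that depends only on the words of its strict ancestors. Every $\pi_w$ satisfies (iii). For ancestor words of probability zero, we let $\pi_w$ be the point mass at a fixed word.

\textit{Step 2: the words determine the path.} Let $V_{-1}=0$ and
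\[
V_j=z_*+\sum_{w:\ 0\le\mathrm{level}(w)<j}\ \sum_{l\in\Gamma}z_l(\omega_w)^{[w_l]},\qquad j\ge0.
\]
By \eqref{eq:refine} and induction,
\[
V_j+\sum_{\mathrm{level}(w)=j}x_w^{[w]}=\eta+\sum_{1\le\mathrm{level}(v)\le j}\xi_v^{[v]} .
\]
The sum on the left is bounded by $Cr_j^H$. The functions $\eta$ and $\xi_v$ have the joint law required in Lemma \ref{lem:pulses}. Hence $V_j(t)$ converges in $L^2(\P)$ to the process $V(t)$ of \eqref{eq:V}, and $X_t=V(t)-V(0)$ is a fractional Brownian motion on $[0,1]$.

Let $\lambda_t=(\omega_w)_{w:\,t\in I_w}$ be the family of words that are \emph{active} at time $t$, listed by level and within each level from left to right. Then $V_j(t)$ is a function of the words of $\lambda_t$ of levels below $j$. For such a family $\lambda$, let $\ell_j(\lambda)$ be the total length of its words of levels up to $j$.

By (iii), $\E[2^{\ell_j(\lambda_t)/8}]\le C^{j+2}$. As $t$ runs through $[0,1]$, at most $16^j+1$ different sets of active nodes of levels up to $j$ occur. So the same bound holds, with a larger constant, for the supremum over $t$. We can thus fix an integer $C_*$ with
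\begin{equation}\label{eq:lengths}
\E\Big[\sum_{j\ge-1}\ \sup_{t\in[0,1]}2^{(\ell_j(\lambda_t)-C_*(j+1))/8}\Big]<\infty,\qquad\text{and define}\qquad n(\lambda)=\sup_{j\ge-1}\big(\ell_j(\lambda)-C_*(j+1)\big).
\end{equation}
Then $n(\lambda)\ge1$ and $\E[\sup_t2^{n(\lambda_t)/8}]<\infty$. We only consider families with $n(\lambda)<\infty$.

\textit{Step 3: the conditional law of the future.} Let $\mathcal L_t$ be generated by the words whose windows begin no later than $t$. This set of nodes contains the ancestors of its members. Given $\mathcal L_t$, the remaining words are therefore drawn level by level from their kernels $\pi_w$. Suppose that $I_w$ begins after $t$, while the window of an ancestor of $w$ begins no later than $t$. The latter window contains $I_w$, and so it contains $t$. Consequently, the conditional law of $(\lambda_s)_{s\ge t}$ given $\mathcal L_t$ depends only on $\lambda_t$. We write $\E^{t,\lambda}$ for the corresponding expectation when $\lambda_t=\lambda$.

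An active word of level $i$ has length at most $n(\lambda)+C_*(i+1)$. There are at most $C16^i$ later windows of level $i$ that meet $[t,1]$. By (iii) and Jensen's inequality, the longest of their words has expected length at most $C(i+2)$. Using $\|z_l(\omega)\|_\cX\le C|\omega|$, we obtain for all $j\ge-1$
\begin{equation}\label{eq:tail}
\sum_{i\ge j}\E^{t,\lambda}\Big[\sup_{[t,1]}|V_{i+1}-V_i|\Big]\le C\sum_{i\ge j}r_i^H\big(n(\lambda)+i+2\big)\le C\,n(\lambda)\,r_j^{H/2}.
\end{equation}
In particular, the $V_j$ converge uniformly almost surely, and we take $V$ to be their limit.

Suppose that $\lambda$ and $\lambda'$ agree at all levels below $j$. We can couple the two conditional laws so that all later words of levels below $j$ agree as well. Then $V_j=V_j'$ on $[t,1]$, and \eqref{eq:tail} gives
\begin{equation}\label{eq:couple}
\E\Big[\sup_{[t,1]}|V-V'|\Big]\le C\big(n(\lambda)+n(\lambda')\big)\,r_j^{H/2}.
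\end{equation}

\textit{Step 4: the state.} Let $N_0$ be the least positive integer with $3^{C_*/N_0}\le4^H$ and $9^{p/N_0}\le2^{1/8}$. Concatenate the words of $\lambda$ to a sequence of bits $a_0,a_1,\dots$, and define $\gamma(\lambda)\in[0,1]^{N_0}$ by
\[
\gamma_i(\lambda)=2\sum_{k\ge0}a_{kN_0+i}\,3^{-k-1},\qquad0\le i<N_0.
\]
If two sequences differ within their first $\ell$ bits, then their images are at distance at least $3^{-\ell/N_0-1}$. We set
\[
Y_t=\Big(X_t,\ 9^{n(\lambda_t)/N_0},\ 9^{n(\lambda_t)/N_0}\gamma(\lambda_t)\Big)\in\R^{N_0+2}.
\]
By the choice of $N_0$, we have $N_0+2\le C_Hp$ and $\E[\sup_t|Y_t|^p]<\infty$.

The codes are prefix-free, so $Y_t$ and $(X_t,\lambda_t)$ determine each other measurably. Both are $\mathcal L_t$-measurable. For $s\ge t$, the value $X_s=X_t+V(s)-V(t)$ is a function of $X_t$, $\lambda_t$ and $\lambda_s$. By Step 3, $Y$ is a Markov process.

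Each bit of $\lambda_t$ depends on finitely many levels, so it is a right-continuous step function of $t$. Thus $\gamma(\lambda_t)$ is c\`adl\`ag, being a uniform limit of such functions. By \eqref{eq:lengths}, almost surely only finitely many $j$ give a positive term in the supremum defining $n(\lambda_t)$, uniformly in $t$. Hence $n(\lambda_t)$ is a right-continuous step function too, and $Y$ is c\`adl\`ag.

\textit{Step 5: the Lipschitz bound.} Let $y$ and $y'$ correspond to $(x,\lambda)$ and $(x',\lambda')$, and write $n=n(\lambda)\ge n'=n(\lambda')$. The prediction $\Pi(y,\cdot)$ is the law of $x+V-V(t)$ on $[t,1]$ given $\lambda_t=\lambda$. Since $|x-x'|\le|y-y'|$, it suffices to bound the right-hand side of \eqref{eq:couple} by $C|y-y'|$ when $\lambda\neq\lambda'$. Constants may now depend on $N_0$.

If $n>n'$, we use \eqref{eq:couple} with $j=-1$, together with
\[
|y-y'|\ge(1-9^{-1/N_0})\,9^{n/N_0}\ge n/C.
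\]
If $n=n'$, let $j$ be the first level at which $\lambda$ and $\lambda'$ differ. As the codes are prefix-free, the two sequences differ within their first $\ell_j(\lambda)\le n+C_*(j+1)$ bits. Since $r_j^{H/2}=4^{-Hj}$, we get
\[
|y-y'|\ge9^{n/N_0}\,3^{-(n+C_*(j+1))/N_0-1}\ge3^{n/N_0-1}\,4^{-H(j+1)}\ge n\,r_j^{H/2}/C .
\]
No constant depends on $t$, and the theorem follows.
\end{proof}

\begin{example}[equations driven by fractional Brownian motion]
Let $U_t=u_0+\int_0^tb(U_s)\dd s+X_t$ with $b$ Lipschitz. The path of $U$ on $[t,1]$ is a Lipschitz function of $U_t$ and of the increments of $X$ after $t$. Replacing the first coordinate of $Y$ by $U$ therefore gives a realisation of $U$ with all the properties in Theorem \ref{thm:fbm}(b). This includes the fractional Ornstein-Uhlenbeck dynamics used for log-volatility in \cite{GJR}.
\end{example}

We end with the limits of these results. The process in Theorem \ref{thm:fbm}(b) is time-inhomogeneous and jumps at fixed times. Its active words carry partial information about the future of $X$. It thus reproduces the law of $X$ in a strictly larger filtration, and it is not a lift driven by the original Brownian motion. We do not know whether such a construction exists for SVEs with state-dependent noise, such as \eqref{eq:CIR}. Nor do we know whether the moment condition of Theorem \ref{thm:rough} can be dropped when $Y$ is required to be an elliptic diffusion.

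Smooth kernels combined with degenerate noise are covered by neither Theorem \ref{thm:char} nor Theorem \ref{thm:rough}. Finally, in the special case $Y=X$, the results of \cite{FGWa,FGWb} need no condition like \eqref{eq:regular}, so they are not contained in ours.

\end{document}
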